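\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\AF}{\mathsf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Existence of metastable vector bundles on complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Opie ask whether, in the metastable range, Chern classes are the only obstruction to representing a $K$-theory class on $\CP^n$ by a bundle of rank $r$. We show that this is so whenever the corank $n-r$ exceeds an absolute constant, apart from two congruence classes with $r$ even, in which there remains a single $K(1)$-local obstruction in $\Z/2$. With the same proviso, Schwarzenberger's conditions characterise the Chern classes of bundles in this range. The proof uses Witt vectors to convert a gap in the Chern classes into Adams filtration.
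\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Vect_r(\CP^n)$ for the set of isomorphism classes of rank $r$ topological complex vector bundles over $\CP^n$. Passing to $K$-theory gives the \emph{stabilisation} map
\[
\Vect_r(\CP^n)\longrightarrow \widetilde K^0(\CP^n),
\]
a bijection for $r\geq n$. For $r<n$, classifying bundles means finding the fibres and the image of this map. We call $c=n-r$ the \emph{corank}, and $n/2\leq r<n$ the \emph{metastable range}.

The fibres have recently been studied in small corank. Hu \cite{Hu} used Weiss calculus to identify the fibre over zero with a stable homotopy group, and computed it for $c\leq 2$. Chatham--Hu--Opie \cite{CHO} computed it for $c=3$ and found families of elements in higher corank, and Boyde--Taggart \cite{BT} determined the effect of realification and of adding trivial bundles for $c\leq 2$. The other fibres are known for $c=1$ by Opie \cite{Opie}, and for $c=2$ and $r$ odd by Hu--Opie \cite{HO}.

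This paper is about the image. If $h\in\widetilde K^0(\CP^n)$ has a representative of rank $r$, then $c_i(h)=0$ for $i>r$. The converse fails for $(r,n)=(2,5)$, by work of Switzer, and Hu and Opie \cite[\S1]{HO} ask whether it holds throughout the metastable range. It does for $c=1$ \cite{Opie}, and for $c=2$ provided that $r$ is odd or $c_1(h)$ is even \cite[\S3]{HO}. In general the further obstructions lie in groups built from all the even stable stems up to $2c-2$, so one cannot proceed by computing these groups. We show that the obstructions nevertheless vanish.

Call $(n,r,c_1)$ \emph{exceptional} if $r$ is even and either
\[
n-r\equiv 1 \pmod 4 \text{ and $c_1$ is even,}\qquad\text{or}\qquad n-r\equiv 2\pmod 4\text{ and $c_1$ is odd.}
\]

\begin{xxthm}\label{thm:A}
There is an absolute constant $c_0$ with the following property. Let $n/2\leq r\leq n-c_0$, and let $h\in\widetilde K^0(\CP^n)$ satisfy $c_i(h)=0$ for all $i>r$.
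\begin{enumerate}
\item If $(n,r,c_1(h))$ is not exceptional, then $h$ is represented by a bundle of rank $r$.
\item If it is exceptional, then $h$ is represented by a bundle of rank $r+1$. It is represented by a bundle of rank $r$ if and only if a single $2$-primary obstruction in $\pi_{2(n-r)-2}L_{K(1)}\Sph\cong\Z/2$ vanishes.
\end{enumerate}
\end{xxthm}

The classical form of the problem asks which integers $c_1,\dots,c_r$ are the Chern classes of a rank $r$ bundle. Factor $z^r+c_1z^{r-1}+\dots+c_r=\prod_i(z+x_i)$. Schwarzenberger \cite{Sch} found the necessary conditions
\begin{equation}\label{eq:Sch}
\sum_{i=1}^r\binom{x_i}{k}\in\Z\qquad(1\leq k\leq n).
\end{equation}
These numbers are the coordinates, in the basis $(L-1)^k$, of the rational $K$-theory class with Chern classes $c_1,\dots,c_r,0,\dots,0$; here $L$ is the Hopf bundle. So Theorem~\ref{thm:A} has the following immediate consequence.

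\begin{xxthm}\label{thm:B}
Let $n/2\leq r\leq n-c_0$, and suppose that $(n,r,c_1)$ is not exceptional. Then $c_1,\dots,c_r$ are the Chern classes of a rank $r$ bundle over $\CP^n$ if and only if they satisfy \eqref{eq:Sch}.
\end{xxthm}

Here are two further consequences. Let $d$ be the degree of the Chern polynomial of $h$.
\begin{itemize}
\item If $n/2\leq d\leq n-c_0$, then the least rank of a representative of $h$ is $d$ or $d+1$, and it is $d$ when $d$ is odd.
\item If $d<n/2$ and $n\geq 2c_0+4$, then $h$ has a representative of rank less than $n/2+2$.
\end{itemize}

In Section~\ref{sec:obstruction} we recall that the complete metastable obstruction is a class $\theta(V,n)$ in twisted stable cohomotopy, where $V=h+r$. This class is defined for all $r\geq0$, and what we actually prove is the following, which needs no metastability hypothesis.

\begin{xxthm}\label{thm:C}
There are absolute constants $p_0$ and $c_0$ with the following property. Let $V$ be a virtual bundle of rank $r\geq 0$ over $\CP^n$ with $c_i(V)=0$ for $r<i\leq n$.
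\begin{enumerate}
\item The order of $\theta(V,n)$ is finite and has no prime factor $p\geq p_0$.
\item If $n-r\geq c_0$ and $(n,r,c_1(V))$ is not exceptional, then $\theta(V,n)=0$.
\item If $n-r\geq c_0$ and $(n,r,c_1(V))$ is exceptional, then $\theta(V,n)$ vanishes if and only if its $K(1)$-localisation at $2$ does. The latter lies in a subgroup isomorphic to $\pi_{2(n-r)-2}L_{K(1)}\Sph\cong\Z/2$.
\end{enumerate}
\end{xxthm}

Two things are left open. We do not decide whether the exceptional obstruction is ever non-zero; the corank $2$ case not covered by \cite{HO} is of the second exceptional type. We also say nothing about the finitely many pairs $(p,c)$ with $p<p_0$ and $c<c_0$, and our proof gives no explicit value for $c_0$.

\subsection*{Methods}
We work one prime at a time. Part~\ref{part:one} produces Adams filtration for $\theta$, and Part~\ref{part:two} shows that enough filtration forces $\theta$ to vanish.

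\subsubsection*{Idea 1: a gap in the Chern classes is a differential equation.}
For $V=\sum m_jL^j$, let $P$ be the polynomial part of $\varphi(z)=\prod(z+j)^{m_j}$. If $c$ consecutive Chern classes above the rank vanish, then $P/\varphi$ has derivative zero modulo $(c+1)!$. Functions with this property come from Witt vectors, a fact familiar from crystalline cohomology \cite{IR}, and Witt vectors lift along nilpotent extensions of rings. We use this to lift $P/\varphi$ from cohomology to a high stage of the Adams tower. The obstruction then breaks into $p$ local pieces, each pulled back along the degree $p$ map of $\CP^\infty$ from a problem of the same kind and of smaller corank. That map turns skeletal filtration into Adams filtration. Maps of this sort are used by Crabb--Knapp \cite{CK}, and as a source of Adams filtration in Traving's work on complete intersections, see \cite{Kreck}.

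\subsubsection*{Idea 2: even torsion has low Adams filtration.}
We obtain filtration slightly less than $c/(2p-2)$, which is only half of what the classical vanishing line requires. We show that about $c/(p^2-1)$ is enough. The scheme comes from the bounded torsion theorems of Mahowald \cite{Mah}, Davis--Mahowald \cite{DM} and Gonz\'alez \cite{Gon}, and from Burklund's use of the nilpotence theorem in \cite[Appendix B]{BHS}. We need a smaller slope than those papers give, and a bound which is uniform over spectra with arbitrarily many cells, so we give a full proof.

\subsection*{Assumed knowledge}
We assume familiarity with the Adams and Adams--Novikov spectral sequences, as in \cite{Rav}, and with the ring $W_f$ of $p$-typical Witt vectors of length $f$. Other results are stated where they are used. Section~\ref{sec:even} can be read independently of the rest.

\subsection*{Conventions}
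\begin{itemize}
\item $T$ is the circle and $RU(T)=\Z[L^{\pm1}]$. This ring surjects onto $K^0(\CP^n)$, and we always lift $V$ to it. For $V=\sum m_jL^j$, the integers $c_i(V)$ are defined by $\sum c_i(V)x^i=\prod(1+jx)^{m_j}$, and $\psi^pV=\sum m_jL^{pj}$.
\item From Section~\ref{sec:gap} onwards a prime $p$ is fixed, spectra are $p$-completed, and $\nu$ is the $p$-adic valuation.
\item $\AF^f$ is the $f$-th smash power of the fibre of $\Sph\to H\F_p$. An element of $\pi_*Y$ has \emph{filtration at least $f$} if it lifts to $\pi_*(Y\otimes\AF^f)$.
\end{itemize}

\part{Euler classes and Adams filtration}\label{part:one}

In this part we define the obstruction and bound its filtration from below, in terms of obstructions of smaller corank.

\section{The obstruction}\label{sec:obstruction}

Let $L$ and $H$ be the two standard characters of $T^2$, with Chern classes $x,y\in H^2(BT^2)$. For a Borel $T^2$-spectrum $E$ and a subspace $X\subset BT^2=\CP^\infty\times\CP^\infty$, let $\Gamma(X;E)$ be the spectrum of sections of $E$ over $X$. For a connective commutative ring spectrum $A$ put
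\[
A^\xi(X)=\pi_0\Gamma(X;S^\xi\otimes A)\qquad(\xi\in RU(T^2)).
\]
These groups form a graded ring $A^\star(X)$, which is commutative because the representations are complex. Each character $\chi$ has an Euler class $a_\chi\in A^\chi(X)$, given by $S^0\to S^\chi$. The cofibre sequence $S(jH)_+\to S^0\to S^{jH}$ gives a long exact sequence containing
\begin{equation}\label{eq:Gysin}
A^\xi(\CP^n\times BT)\xrightarrow{\ a_H^j\ }A^{\xi+jH}(\CP^n\times BT)\longrightarrow A^{\xi+jH}(\CP^n\times\CP^{j-1}).
\end{equation}
Taking $j=1$ shows that multiplication by $a_H$ is bijective on $A^\xi(\CP^n\times BT)$ when $\xi$ has rank at least $n$.

Over each cell of $\CP^n$ the maps $a_{L^jH}$ and $a_H$ agree, so inverting the second inverts the first. For $V=\sum m_jL^j$ we may therefore define
\[
\Phi_V=\prod_j a_{L^jH}^{m_j}\in A^\star(\CP^n\times BT)[a_H^{-1}].
\]
Suppose that $V$ has rank $r\geq0$, that $c=n-r>0$, and put $t=2c-2$. Take $A=\Sph$. The degree of $a_H^c\Phi_V$ has rank $n$, so this element comes from a unique class on $\CP^n\times BT$.

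\begin{definition}
The restriction of this class to $\CP^n\times\CP^{c-1}$ is denoted
\[
\theta(V,n)\in\pi_tY,\qquad Y=Y(V,n)=\Sigma^t\,\Gamma(\CP^n\times\CP^{c-1};S^{(V+c)\otimes H}).
\]
For $n\leq r$ we put $\theta(V,n)=0$.
\end{definition}

Let $E$ be the rank $n$ bundle over $\CP^n$ in the class of $V+c$. Since Euler classes are multiplicative, $\theta(V,n)$ is the stable cohomotopy Euler class of $E\otimes H$. In particular, up to an equivalence of $Y$, it depends only on the image of $V$ in $K^0(\CP^n)$. The next lemma is classical, see \cite{Crabb}.

\begin{lem}\label{lem:criterion}
If $n\leq 2r$, then $V$ is represented on $\CP^n$ by a rank $r$ bundle if and only if $\theta(V,n)=0$.
\end{lem}

\begin{proof}
We must decide whether $E$ has a $c$-frame. Let $N_j$ be the space of nullhomotopies of the stable Euler class of $\mathbb C^n\otimes H$ over $\CP^{j-1}$. A $j$-frame in $\mathbb C^n$ defines a nowhere zero section, so there is a $U(n)$-map $U(n)/U(n-j)\to N_j$. Restricting from $j$ to $j-1$ gives a map of fibrations, which on fibres is $S^{2(n-j)+1}\to QS^{2(n-j)+1}$. By induction and Freudenthal's theorem, $U(n)/U(r)\to N_c$ is $(4r+1)$-connected. Since $2n\leq4r$, the bundle associated to $E$ with the first fibre has a section if and only if the one with the second fibre does.
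\end{proof}

Call an element of $A^\star(\CP^n\times BT)[a_H^{-1}]$ \emph{regular} if it comes from $A^\star(\CP^n\times BT)$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\theta(V,n)$ vanishes in $\pi_t(Y\otimes A)$ if and only if $\Phi_V$ is regular in $A$-theory. This property passes from $n$ to every $n'\leq n$.
\item $Y$ is finite, with cells in even dimensions $\geq0$ and a single $0$-cell. The Hurewicz image of $\theta(V,n)$ has coordinates $c_{r+1}(V),\dots,c_n(V)$.
\item Let $c\geq2$. The homology of $H_*(Y;\F_2)$ with respect to $\Sq^2$ vanishes in degrees less than $t$, unless $r$ is even and $n+c_1(V)$ is odd. In that case it is spanned in these degrees by the $0$-cell.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \eqref{eq:Gysin} with $j=c$. The homology of $Y$ is $\Z[x,y]/(x^{n+1},y^c)$, with $x^iy^j$ in dimension $t+2(n-i-j)$, and the Euler class is $\sum_ic_i(V)x^iy^{n-i}$. This gives (2). Modulo $2$,
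\[
\Sq^2(x^iy^j)=(i+c_1)x^{i+1}y^j+(j+n)x^iy^{j+1}.
\]
By the K\"unneth formula, the homology of this differential is spanned by some of $1$, $x^n$, $y^{c-1}$, $x^ny^{c-1}$. Only the last has dimension less than $t$, and it occurs exactly when $n-1+c_1$ and $c-2+n$ are both even.
\end{proof}

\section{From Chern classes to Adams filtration}\label{sec:gap}

Our induction passes through bundles whose Chern classes vanish only approximately, so we make the following definition.

\begin{definition}
A pair of integers $(m,f)$ with $0\leq f\leq m$ is \emph{good} if $\theta(W,f-1)$ has filtration at least $f$ whenever $W\in RU(T)$ has rank $\mu\geq0$ and $p^{m+1}\mid c_j(W)$ for $\mu<j\leq m$.
\end{definition}

Every pair $(m,0)$ is good, and goodness is preserved by increasing $m$ or decreasing $f$. For $c\geq1$ put
\[
k=\nu((c+1)!),\qquad\lambda=\lceil\log_p(c+1)\rceil,\qquad m(c)=\Big\lfloor\frac{k-\lambda-1}{2}\Big\rfloor .
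\]
By Legendre's formula, $k\leq c$ and
\begin{equation}\label{eq:m}
m(c)\geq\frac{c}{2p-2}-\log_p(c+1)-2 .
\end{equation}
The aim of this section is to prove the following.

\begin{prop}\label{prop:filtration}
Let $V$ have rank $r\geq0$, let $n=r+c$, and suppose that $p^k\mid c_i(V)$ for $r<i\leq n$. Let $1\leq f\leq m(c)$, and suppose that $(m(c)-i,f-i)$ is good for $0\leq i<f$. Then $\theta(V,n)$ has filtration at least $f$.
\end{prop}

\subsection{The differential equation}
Keep the hypotheses of the proposition and write $m=m(c)$. We have
\[
\varphi(z)=\prod_j(z+j)^{m_j}=\sum_{i\geq0}c_i(V)z^{r-i}.
\]
Let $P$ be the polynomial part of $\varphi$, and regard $C=P/\varphi$ as an element of
\[
\Z/p^k\big[z,(z+b)^{-1}:0\leq b<p\big].
\]
This ring embeds in its Laurent series ring at $\infty$ and at each point $z=-b$. Sort the exponents of $V$ by their residues, writing
\[
V=\sum_{b=0}^{p-1}L^b\cdot\psi^pW_b,
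\]
and let $\mu_b\in\Z$ be the rank of $W_b$.

\begin{lem}\label{lem:ode}\leavevmode
\begin{enumerate}
\item $C'=0$, and $1-C$ vanishes at $\infty$ to order at least $n+1$.
\item Fix $b$, put $s=z+b$, and let $0\leq i<m$. Let $o_i$ be the lowest exponent of $s$ in the reduction of $s^{\mu_b}C$ modulo $p^{i+1}$. Then $o_i\geq0$, and $p^{m+1}\mid c_j(W_b)$ for $o_i<j\leq m-i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $p^k$ we have $\varphi-P=O(z^{-c-1})$, which gives the second claim. Put $g=\varphi'/\varphi=\sum m_j/(z+j)$. Then
\[
gP-P'=(\varphi-P)'-g(\varphi-P)=O(z^{-c-2}).
\]
In particular the left side is the polar part of $gP$, which is $\sum_jm_jP(-j)/(z+j)$. Expanding at $\infty$, we find that
\begin{equation}\label{eq:moments}
\sum_jm_jP(-j)\,j^i\equiv0\pmod{p^k}
\end{equation}
for $0\leq i\leq c$. The monic polynomial $j(j-1)\cdots(j-c)$ takes values divisible by $(c+1)!$, so \eqref{eq:moments} holds for all $i\geq0$. Hence $gP-P'=0$, that is, $C'=0$.

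(2) At $s=0$ we have $\varphi=s^{\mu_b}uw$, where $w$ is an invertible power series and
\[
u=\sum_{j\geq0}p^jc_j(W_b)s^{-j}.
\]
Write $C=\sum\gamma_ls^l$, and work modulo $p^{k-\lambda}$. Since $l\gamma_l\equiv0\pmod{p^k}$, only exponents $l$ divisible by $p^{\lambda+1}>c$ survive, while $u$ has a pole of order less than $k\leq c$. So the Laurent polynomials $\gamma_ls^{\mu_b+l}u$ have no exponents in common. Their sum $P/w$ has no pole, so none of them has a pole.

Apply this with $\mu_b+l=o_i$, so that $\nu(\gamma_l)\leq i<k-\lambda$. We get $o_i\geq0$, and $\nu(c_j(W_b))\geq k-\lambda-i-j$ for $j>o_i$. If $j\leq m-i$, this is at least $k-\lambda-m\geq m+1$.
\end{proof}

\subsection{A thickening of the projective line}
In this subsection $c,f\geq1$ are arbitrary. The cofibre $\Sph/\AF^f$ is the partial totalisation $\mathrm{Tot}^{f-1}(H\F_p^{\otimes\bullet+1})$, see \cite[\S2]{Mathew}, and so is an $E_\infty$-ring. Put
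\[
A=A_f=\tau_{\leq 2c-2}(\Sph/\AF^f),\qquad R=A^\star(BT^2),\qquad e=f+\lambda .
\]
For a connective spectrum $Y$ and $t\leq2c-2$, an element of $\pi_tY$ has filtration at least $f$ if and only if it vanishes in $\pi_t(Y\otimes A)$.

\begin{lem}\label{lem:ring}\leavevmode
\begin{enumerate}
\item For every $X$, the kernel $I$ of $A^\star(X)\to H\F_p^\star(X)$ contains $p$ and satisfies $I^f=0$.
\item For every character $\chi$ there is an element $X_\chi\in R$, in the degree of the trivial representation $\mathbb C^{p^e}$, which is a unit multiple of $a_\chi^{p^e}$ and reduces to $c_1(\chi)^{p^e}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Tot filtration is multiplicative, so the $f$-fold product $(\AF^1/\AF^f)^{\otimes f}\to\Sph/\AF^f$ is null. These spectra are connective, so the same holds after truncation. This proves (1).

For (2) we need an $A$-orientation of $p^eL$ over $\CP^\infty$. As $A$ is truncated, it is enough to orient $p^eL$ over $\CP^c$ for $\Sph/\AF^f$. The group of pointed classes $[\CP^c,BGL_1(\Sph/\AF^f)]$ has a Tot filtration with layers indexed by $0\leq s<f$. The layer $s=0$ is zero. The layer $s=1$ is a subquotient of the group of units of $(H\F_p\otimes H\F_p)^0(\CP^c)$ equal to $1$ at the base point, and this group is killed by $p^\lambda$. For $s\geq2$ the layer is a subquotient of the additive group $(H\F_p^{\otimes s+1})^{1-s}(\CP^c)$, so it is killed by $p$. Hence $p^e$ kills the whole group.
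\end{proof}

Let $\cP=\{0,\dots,p-1,\infty\}$, and put $\chi_b=L^bH$ and $\chi_\infty=L$. The Chern classes of these characters cut out the rational points of the projective line over $\F_p$ with coordinate $z=y/x$. For non-empty $\sigma\subset\cP$, let $\cO_\sigma$ be the ring of functions on the complement of the points indexed by $\sigma$, and put
\[
R_\sigma=R[a_{\chi_b}^{-1}:b\in\sigma].
\]
The degree zero part $R^0_\sigma$ maps to $\cO_\sigma$, and the $f$-th power of the kernel is zero. The image contains all $p^e$-th powers, because it contains the images of $X_L/X_{\chi_b}$ and $X_H/X_{\chi_b}$ for $b\in\sigma$. If $j\equiv b\pmod p$ and $b\in\sigma$, then $X_{L^jH}/X_{\chi_b}$ reduces to $1$, so $a_{L^jH}$ is a unit of $R_\sigma$. Thus $\Phi_V$ is already defined in $R_{\cP-\infty}$.

If $I$ is an ideal of a ring $S$ with $p\in I$ and $I^f=0$, then the last ghost component $W_f(S)\to S$ kills $W_f(I)$. We therefore have ring homomorphisms, compatible with enlarging $\sigma$,
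\begin{equation}\label{eq:witt}
w\colon W_f(\cO_\sigma)\longrightarrow R^0_\sigma,\qquad (g_0,\dots,g_{f-1})\longmapsto\sum_{i<f}p^i\,\widetilde g_i^{\;p^{f-1-i}},
\end{equation}
where $\widetilde g_i$ is any lift of $g_i^{p^e}$.

\begin{lem}\label{lem:glue}
Let $\Psi\in R_{\cP-\infty}$ have degree $\xi$ of rank $r\geq0$. Suppose that, for each $0\leq b<p$, the image of $\Psi$ in $R_\cP$ comes from $R_{\cP-b}$. Then $\Psi$ comes from $R$.
\end{lem}

\begin{proof}
For $b\in\cP$ let $d_b=\prod_{b'\neq b}a_{\chi_{b'}}$. These elements generate the unit ideal of each $R_\sigma$. Indeed their reductions have no common zero on the projective line, and the $p^e$-th power of a B\'ezout relation lifts up to a nilpotent error. Inverting any two of them gives $R_\cP$. By the sheaf property of localisation, $\Psi$ and the given elements glue to elements of $R[a_H^{-1}]$ and $R[a_L^{-1}]$ which agree in $R[a_H^{-1},a_L^{-1}]$, and the first of these maps to $\Psi$.

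Now form the square of spectra obtained from $\Gamma(BT^2;S^\xi\otimes A)$ by inverting $a_L$, $a_H$, or both. Its total cofibre is
\[
\operatorname*{colim}_{i,j}\ \Gamma(\CP^{i-1}\times\CP^{j-1};S^{\xi+iL+jH}\otimes A),
\]
which is $(2r+4)$-connective. So our two elements come from a common element of $R$.
\end{proof}

The next lemma is the source of all our filtration.

\begin{lem}\label{lem:frobenius}
Let $0\leq i<f$, let $W$ have non-negative rank, and suppose that $\theta(W,f-i-1)$ has filtration at least $f-i$. Then $p^i\Phi_{\psi^pW}\in R[a_H^{-1}]$ comes from $R$.
\end{lem}

\begin{proof}
Since $p^i$ has filtration $i$, the map $p^i\colon\Sph\to A_f$ factors through $A_{f-i}$. So it is enough to treat the case $i=0$.

Let $\psi\colon T^2\to T^2$ be the $p$-th power map on the first factor. The class $a_{L^p}$ reduces to $px=0$, so $a_{L^p}^f=0$ in $R$. Hence the unit $\Sph\to A$ extends to a map of Borel $T^2$-spectra $D(S(fL^p)_+)\to A$, where $D$ denotes the dual. Sections of $E$ over $\CP^{f-1}\times BT$ are sections of $D(S(fL)_+)\otimes E$ over $BT^2$. Pulling back along $\psi$ and applying our extension therefore gives maps
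\[
A^\xi(\CP^{f-1}\times BT)\longrightarrow A^{\psi^*\xi}(BT^2)
\]
which send $1$ to $1$ and carry multiplication by $a_\chi$ to multiplication by $a_{\psi^*\chi}$.

Write $W=W^+-W^-$ as a difference of representations. By hypothesis and Lemma~\ref{lem:basic}(1), there is a class $\Psi$ on $\CP^{f-1}\times BT$ with $a_H^N\Phi_{W^-}\Psi=a_H^N\Phi_{W^+}$ for some $N$. The image of $\Psi$ in $R$ satisfies the same equation for $\psi^pW^\pm$, so it maps to $\Phi_{\psi^pW}$.
\end{proof}

\subsection{Lifting the differential equation}

\begin{proof}[Proof of Proposition~\ref{prop:filtration}]
Put $K=e+f-1=2f+\lambda-1$, so that $K\leq k$.

\textbf{The Witt vector.} By Lemma~\ref{lem:ode}(1), $C$ is regular at $\infty$, and modulo $p$ its local expansions involve only exponents divisible by $p^K$. So $C\equiv g_0^{p^K}\pmod p$ for some $g_0\in\cO_{\cP-\infty}$. Choose a lift $\widehat g_0$ over $\Z/p^k$. Then $(C-\widehat g_0^{\,p^K})/p$ has derivative zero modulo $p^{K-1}$, and we may repeat the argument. We obtain $g=(g_i)\in W_f(\cO_{\cP-\infty})$ with
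\begin{equation}\label{eq:ghost}
C\equiv\sum_{i<f}p^i\,\widehat g_i^{\;p^{K-i}}\pmod{p^f}.
\end{equation}
As with \eqref{eq:witt}, the right side is independent of the lifts and is a ring homomorphism in $g$. Put $\widetilde C=w(g)\in R^0_{\cP-\infty}$.

We shall use the following observation twice. If $C$ has order at least $o$ at a rational point modulo $p^{i+1}$, then $g_i^{p^{K-i}}$ has order at least $o$ there. To see this, choose each $\widehat g_{i'}$ locally to have the same order as $g_{i'}$, and induct on $i$ in \eqref{eq:ghost}.

\textbf{The point $\infty$.} Apply the observation to $1-C$ and its Witt vector $g'=1-g$. Each non-zero $g_i'$ has the form $z^{-j}\gamma$ with $\gamma\in\cO_{\cP-\infty}$ and $jp^{K-i}\geq n+1$. Using the lift $(X_L/X_H)^j\widetilde\gamma$ in \eqref{eq:witt} shows that $1-\widetilde C=w(g')$ is divisible by $a_L^{n+1}$. Since $a_L^{n+1}$ vanishes over $\CP^n$, the element $\widetilde C$ maps to $1$ in $A^\star(\CP^n\times BT)[a_H^{-1}]$.

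\textbf{The finite points.} Fix $0\leq b<p$ and let $s=z+b$. Write each non-zero $g_i$ as $s^{j_i}\gamma_i$, where $\gamma_i\in\cO_{\cP-b}$ does not vanish at $s=0$, and put
\[
W_{b,i}=W_b+j_ip^{K-i}.
\]
By the observation, the rank of $W_{b,i}$ is at least $o_i$, and so is non-negative. Its Chern classes are those of $W_b$. By Lemma~\ref{lem:ode}(2) and the goodness of $(m-i,f-i)$, the class $\theta(W_{b,i},f-i-1)$ has filtration at least $f-i$.

Now evaluate $w(g)$ in $R_\cP$ using the lifts $(X_{\chi_b}/X_L)^{j_i}\widetilde\gamma_i$. The $i$-th term of $\Phi_V\widetilde C$ becomes an element of $R_{\cP-b}$ multiplied by $p^i$ times the Euler class of the virtual representation $\psi^pW_{b,i}\otimes\chi_b$. Apply Lemma~\ref{lem:frobenius}, after the automorphism of $T^2$ which fixes $L$ and replaces $H$ by $\chi_b$. It shows that this term comes from $R_{\cP-b}$.

By Lemma~\ref{lem:glue}, $\Phi_V\widetilde C$ comes from $R$. Its image over $\CP^n$ is $\Phi_V$, which is therefore regular, and Lemma~\ref{lem:basic}(1) completes the proof.
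\end{proof}

\part{Vanishing}\label{part:two}

Section~\ref{sec:even} shows that even torsion of high filtration is zero. Section~\ref{sec:induction} plays this off against Proposition~\ref{prop:filtration} to produce good pairs, and Section~\ref{sec:proofs} deduces the main theorems.

\section{Torsion in spectra with even cells}\label{sec:even}

Let $t\geq0$ be even. Call a finite spectrum $Y$ \emph{$t$-admissible} if its cells lie in even dimensions $\geq0$ and, when $p=2$, the $\Sq^2$-homology of $H_*(Y;\F_2)$ vanishes in degrees less than $t$.

\begin{thm}\label{thm:even}
For each $p$ there are non-decreasing integer-valued functions
\[
\ell(t)=o(t),\qquad \beta(t)=\frac{t}{2p^2-2}+o(t)
\]
with the following property. Let $Y$ be $t$-admissible and let $f\geq\beta(t)$. Then every element of $\pi_t(Y\otimes\AF^f)$ whose image in $\pi_tY$ is torsion maps to zero in $\pi_t(Y\otimes\AF^{f-\ell(t)})$.

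Moreover, there is an absolute constant $C_0$ such that $\beta(t)\leq C_0t/p^2$ whenever $p$ is odd and $t\geq2p^2-2p-2$.
\end{thm}

We shall push a class up the Adams--Novikov tower, paying a little Adams filtration at each step. To find the price, we compare the cobar complex of $BP$ with a simpler one.

\subsection{Filtered cobar complexes}
Filter $BP_*$-modules by powers of $(p,v_1,v_2,\dots)$, and write $q_0,q_1,\dots$ for the leading forms of $p,v_1,\dots$. Then $\gr\,BP_*BP=\F_p[q_0,q_1,\dots][t_1,t_2,\dots]$, with
\begin{equation}\label{eq:etaR}
\eta_R(q_n)=\sum_{i=0}^nq_it_{n-i}^{p^i}\qquad(t_0=1),
\end{equation}
see \cite{Miller} or \cite[\S4.4]{Rav}. After inverting $q_0$, this ring is polynomial on the $q_n$ and $\eta_Rq_n$ for $n\geq1$. So the filtration is induced from the filtration of $\Q_p[v_n,\eta_Rv_n:n\geq1]$ in which $p$ and each variable have weight one.

Filter $\Q_p[u,v]$ in the same way, and give $u$ and $v$ degree $2p-2$. Put $B=\Z_p[u]$, and let $\Lambda\subset\Q_p[u,v]$ be spanned by the homogeneous polynomials $G$ with $G(1,1+pZ)\subset\Z_p$, where $Z$ ranges over $\Z_p$. Then $\Lambda$ is free over $B$ on the elements
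\[
b_n=\frac{1}{p^nn!}\prod_{i<n}\big(v-(1+pi)u\big),
\]
and $(B,\Lambda)$ is a filtered Hopf algebroid with left and right units $u$ and $v$. Up to a unit, the leading form of $b_n$ is $\bar b_n=(v-u)^n/q_0^{\,n+\nu(n!)}$, of filtration $-\nu(n!)$. These elements form a basis of $\gr\,\Lambda$ over $\F_p[q_0,q_1]$, where $q_1$ is the leading form of $u$, and
\begin{equation}\label{eq:b}
\bar b_i\bar b_j=q_0^{\nu\binom{i+j}{i}}\,\bar b_{i+j},\qquad\Delta\bar b_n=\sum_i\binom ni\bar b_i\otimes\bar b_{n-i}.
\end{equation}

Sending $v_1$ to $u$ and the other $v_n$ to zero gives a filtered map of Hopf algebroids $(BP_*,BP_*BP)\to(B,\Lambda)$. It lands in $\Lambda$ because the formal group laws over $\Z_p$ obtained by setting $u=1$ and $u=\alpha^{p-1}$, for $\alpha\in\Z_p^\times$, are strictly isomorphic. By \eqref{eq:etaR}, in $\gr\,\Lambda$ we have $q_0t_1=v-u$ and $q_0t_n=-q_1t_{n-1}^p$ for $n\geq2$. Hence
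\begin{equation}\label{eq:t}
t_n\longmapsto\pm\,q_1^{(p^{n-1}-1)/(p-1)}\,\bar b_{p^{n-1}}.
\end{equation}

Let $Y$ be $t$-admissible, $M=BP_*Y$ and $N=B\otimes_{BP_*}M$. Write $\Omega(M)$ and $\Omega_\Lambda(N)$ for the filtered normalised cobar complexes. In each bidegree they are finitely generated over $\Z_p$, so their filtrations are complete.

\begin{lem}\label{lem:compare}
The map $F^f\Omega(M)\to F^f\Omega_\Lambda(N)$ is a quasi-isomorphism in internal degree $d$ whenever $f>d/(2p^2-2)$.
\end{lem}

\begin{proof}
Filtering by cells, we may assume that $M=BP_*$. Let $G$ be the cone of the map of associated graded complexes. By completeness it is enough to show that $G$ is acyclic in the stated region of bidegrees $(d,f)$.

The complex $G$ is free over $\F_p[q_0]$, and $G/q_0$ is free over $\F_p[q_1]$. Multiplication by $q_0$ or $q_1$ preserves the region. The complex $G/(q_0,q_1)$ is zero there, since $q_n$ has degree at least $2p^2-2$ for $n\geq2$ and the $\bar b_n$ have filtration at most zero. So in the region $G/q_0$ agrees with $q_1^{-1}G/q_0$, and if this is acyclic then $G$ has the same cohomology as $q_0^{-1}G$. It remains to show that these two localisations are acyclic.

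After inverting $q_0$, both cobar complexes are Amitsur complexes of polynomial algebras over $\F_p[q_0^{\pm1}]$. Both therefore have cohomology $\F_p[q_0^{\pm1}]$.

For the other localisation we use Miller's change of rings \cite{Miller}. Kill $q_0$, invert $q_1$, and change base along $q_n\mapsto0$ for $n\geq2$. By \eqref{eq:etaR} the right unit becomes the map
\[
\F_p[q_1^{\pm1},q_2,\dots]\longrightarrow\F_p[q_1^{\pm1},t_1,t_2,\dots],\qquad q_n\longmapsto q_1t_{n-1}^p,
\]
which is faithfully flat. So the cohomology is that of the Hopf algebra $\F_p[q_1^{\pm1},t_1,t_2,\dots]/(t_n^p)$. By \eqref{eq:b} and \eqref{eq:t}, this maps isomorphically to $q_1^{-1}\gr\,\Lambda/q_0$.
\end{proof}

\begin{lem}\label{lem:contract}
Let $s\geq2$ and $l=\lceil\log_p((t+s)/(s-1))\rceil$. Every cocycle in $F^f\Omega^s_\Lambda(N)$ of internal degree $t+s$ is the coboundary of an element of $F^{f-l-1}\Omega^{s-1}_\Lambda(N)$.
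\end{lem}

\begin{proof}
Let $(\delta,\kappa)=(1,1+p)$ if $p$ is odd, and $(\delta,\kappa)=(2,3)$ if $p=2$. Define
\[
g_n=\frac{\prod_{i=0}^{n-1}(v^\delta-\kappa^{\delta i}u^\delta)}{\prod_{i=1}^n(\kappa^{\delta i}-1)},\qquad\nabla G=\frac{G(u,\kappa v)-G(u,v)}{v^\delta}.
\]
Gaussian binomial coefficients are integers, so $g_n\in\Lambda$. The Gaussian binomial theorem gives $\Delta g_n=\sum g_i\otimes g_{n-i}$, and a direct calculation gives $\nabla g_n=g_{n-1}$. Hence the $B$-span $D_j$ of $g_0,\dots,g_{j-1}$ is a comodule, and $\nabla\colon D_{j+1}\to D_j$ is a surjection of comodules with kernel $B$. The leading form of $g_n$ is a unit multiple of $\bar b_{\delta n}$. So $\nabla$ is filtered, and for $j=p^l$ the linear section $g_{n-1}\mapsto g_n$ lowers filtration by at most $l+1$. Put $D=D_{p^l}$.

We claim that, for every $f$, the complex $F^f\Omega_\Lambda(D\otimes N)$ has no cohomology in the bidegrees
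\[
(s,\ t+s)\qquad\text{and}\qquad(s-1,\ t+s-\delta(2p-2)).
\]
Pass to the associated graded complex, and then filter by powers of $(q_0,q_1)$. It suffices to prove vanishing, in these and all lower internal degrees, for the comodule $\bar D\otimes H_*(Y;\F_p)$ over $E=\gr\,\Lambda/(q_0,q_1)$. Here $\bar D$ is spanned by the $\bar b_{\delta n}$ with $n<p^l$.

For a power $j$ of $p$, let $E_j\subset E$ be spanned by the $\bar b_n$ with $n<j$. By \eqref{eq:b}, the coalgebra $E$ is the tensor product of $E_j$ and the span of the $\bar b_{jn}$. So the cohomology of the comodule $E_j$ vanishes in bidegree $(s',d)$ when $d<(2p-2)js'$. If $p$ is odd then $\bar D=E_{p^l}$, and since $t+s\leq(s-1)p^l$ the claim follows by filtering $Y$ by cells.

If $p=2$, then by \eqref{eq:b} and \eqref{eq:t} the coaction of $E$ on $H_*(Y;\F_2)$ records only $\Sq^2$. So this comodule is a sum of suspensions of $E_2$ and of trivial comodules in dimensions at least $t$. The first kind of summand is handled as before, since multiplication identifies $\bar D\otimes E_2$ with $E_{2^{l+1}}$. The second kind contributes no cochains at all, since normalised $s'$-cochains on it have internal degree at least $t+2s'$. This proves the claim.

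Now let $\alpha$ be the given cocycle. By the claim, $\alpha=d\beta$ with $\beta\in F^f\Omega_\Lambda^{s-1}(D\otimes N)$. Then $\nabla\beta$ is a cocycle, so by the claim again $\nabla\beta=d\gamma$ with $\gamma\in F^f\Omega_\Lambda^{s-2}(D\otimes N)$. Choose $\gamma'\in F^{f-l-1}\Omega_\Lambda^{s-2}(D_{p^l+1}\otimes N)$ with $\nabla\gamma'=\gamma$. The cochain $\beta-d\gamma'$ is killed by $\nabla$, so it lies in $F^{f-l-1}\Omega^{s-1}_\Lambda(N)$, and its coboundary is $\alpha$.
\end{proof}

\subsection{Climbing the Adams--Novikov tower}
Let $\mathsf G^s$ be the $s$-th smash power of the fibre of $\Sph\to BP$. We use the strong form of the nilpotence theorem due to Hopkins and Smith, see \cite{Mathew}: there is a non-decreasing function $\sigma(t)=o(t)$ such that $\mathsf G^{\sigma(t)}\to\Sph\to\tau_{\leq t}\Sph$ is null. It follows that
\begin{equation}\label{eq:HS}
\pi_t(X\otimes\mathsf G^{\sigma(t)})\longrightarrow\pi_tX\quad\text{is zero for every connective $X$.}
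\end{equation}
For odd $p$, the vanishing line of the Adams--Novikov $E_2$-term \cite{Rav} shows that \eqref{eq:HS} holds with $\sigma(t)\leq t/(p^2-p-1)+2$, and we arrange this too.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Put $X_s=Y\otimes\mathsf G^s\otimes BP$, so that $\pi_tX_s$ is the part of $\Omega^s(M)$ of internal degree $t+s$. This spectrum is a sum of suspensions of $BP$. So the image of $\pi_*(X_s\otimes\AF^g)$ in $\pi_*X_s$ is $F^g\Omega^s(M)$. Since its Adams spectral sequence collapses at $E_2$, the kernel of this map dies in $\pi_*(X_s\otimes\AF^{g-1})$.

Suppose that the image of our element in $\pi_t(Y\otimes\AF^g)$ has been lifted to $\theta_s\in\pi_t(Y\otimes\mathsf G^s\otimes\AF^g)$. Its image $\alpha\in F^g\Omega^s(M)$ is a cocycle. If $\alpha=0$, then by the preceding paragraph we can lift to $Y\otimes\mathsf G^{s+1}\otimes\AF^{g-1}$. This is the case for $s=0$, because the element is torsion, and for odd $s$, by parity.

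Let $s\geq2$ be even, and let $l=l_s$ be as in Lemma~\ref{lem:contract}. Provided that $g-l-1>(t+s)/(2p^2-2)$, Lemmas~\ref{lem:compare} and~\ref{lem:contract} show that $\alpha$ is the coboundary of an element of $F^{g-l-1}\Omega^{s-1}(M)$. Lift this element to $\pi_{t+1}(X_{s-1}\otimes\AF^{g-l-1})$, and subtract its boundary from the image of $\theta_s$. This does not change the class in $\pi_t(Y\otimes\AF^{g-l-1})$, and it makes $\alpha$ zero. So we can lift to $Y\otimes\mathsf G^{s+1}\otimes\AF^{g-l-2}$.

Write $\sigma=\sigma(t)$. Since $\sigma!\geq(\sigma/3)^\sigma$, the total loss of filtration in reaching $s=\sigma$ is at most
\[
2\sigma+\sum_{2\leq s<\sigma}l_s\ \leq\ \ell(t):=\Big\lceil\sigma\Big(3+\log_p\frac{3(t+\sigma)}{\sigma}\Big)\Big\rceil .
\]
Every step is permitted if $f\geq\beta(t):=\ell(t)+\lceil(t+\sigma)/(2p^2-2)\rceil$. At the end the element is zero, by \eqref{eq:HS} with $X=Y\otimes\AF^{f-\ell(t)}$.

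The expression for $\ell$ increases with $t$ and $\sigma$, and is $o(t)$ because $\sigma$ is. If $p$ is odd and $t\geq2p^2-2p-2$, we may replace $\sigma$ by its upper bound $2t/(p^2-p-1)$. The logarithm is then at most $3$, which gives the last assertion.
\end{proof}

For odd $p$, the first positive even stem with $p$-torsion is $2p^2-2p-2$. Below it, $\pi_tY$ is torsion-free. So we put $\beta^*(t)=0$ if $p$ is odd and $t<2p^2-2p-2$, and $\beta^*(t)=\beta(t)$ otherwise.

\begin{cor}\label{cor:upgrade}
Let $Y$ be $t$-admissible, and let $\theta\in\pi_tY$ have filtration at least $\beta^*(t)$. If the Hurewicz image of $\theta$ is zero, then $\theta=0$. If it is divisible by $p^{j+1}$, where $j\geq t/2$, then $\theta$ has filtration at least $j$.
\end{cor}

\begin{proof}
The first statement is immediate. For the second, let $Y'$ be the fibre of $Y\to Y\otimes H\Z$. It is connective, and its mod $p$ cohomology is free over the exterior algebra on the Bockstein. By the vanishing theorem of Adams and Liulevicius \cite{Adams,Liu}, its Adams $E_2$-term vanishes in filtration $s$ and stems less than $2s-2$. Hence $\pi_{t-1}(Y'\otimes\AF^{j+1})\to\pi_{t-1}(Y'\otimes\AF^j)$ is zero.

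The Hurewicz image of $\theta$ lifts to $\pi_t(Y\otimes H\Z\otimes\AF^{j+1})$. It is therefore the Hurewicz image of a class $\theta'$ of filtration at least $j$. If $j\geq\beta^*(t)$, the first statement gives $\theta=\theta'$. Otherwise there is nothing to prove.
\end{proof}

\section{Good pairs}\label{sec:induction}

In this section we prove the following.

\begin{prop}\label{prop:lower}
Let $V$ have rank $r\geq0$, let $n=r+c$, and suppose that $c_i(V)=0$ for $r<i\leq n$.
\begin{enumerate}
\item There is an absolute constant $p_0$ such that, if $p\geq p_0$, then $\theta(V,n)$ has filtration at least $\beta^*(2c-2)$.
\item If $c$ is sufficiently large in terms of $p$ alone, then $\theta(V,n)$ has filtration at least $\lfloor\frac9{10}m(c)\rfloor$.
\end{enumerate}
\end{prop}

Say that $f$ is \emph{available in corank $c$} if $f=0$, or if $1\leq f\leq m(c)$ and $(m(c)-i,f-i)$ is good for all $0\leq i<f$. This is the hypothesis on $f$ in Proposition~\ref{prop:filtration}. Our inductive step is the following.

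\begin{lem}\label{lem:step}
Let $0\leq F\leq M$. Suppose that for each $0\leq\mu<F-1$ some $f\geq\beta^*(2(F-\mu)-2)$ is available in corank $M-\mu$. Then $(M,F)$ is good.
\end{lem}

\begin{proof}
Let $W$ have rank $\mu$, with $p^{M+1}\mid c_j(W)$ for $\mu<j\leq M$. We may assume that $\mu<F-1$. By Proposition~\ref{prop:filtration}, $\theta(W,M)$ has filtration at least $f$, and hence so does $\theta(W,n)$ for every $n\leq M$. Choose $n\in\{F-1,F\}$ with $n+c_1(W)$ even. Then $Y(W,n)$ is $(2(n-\mu)-2)$-admissible by Lemma~\ref{lem:basic}. By Corollary~\ref{cor:upgrade}, $\theta(W,n)$ has filtration at least $M\geq F$, and hence so does $\theta(W,F-1)$.
\end{proof}

At small primes we start the induction by compactness.

\begin{lem}\label{lem:start}
For each $f$, the pair $(m,f)$ is good for all sufficiently large $m$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $W_m$ for arbitrarily large $m$, all of the same rank $\mu<f-1$. The ring $\Z_p[[L-1]]$ of measures on $\Z_p$ is compact, so we may assume that they converge to a measure $\omega$. Its Chern classes vanish above $\mu$, so the associated series $\varphi$ is a polynomial $P$. The computation in Lemma~\ref{lem:ode}(1) shows that all moments of $P(-j)\,d\omega(j)$ vanish. So $\omega$ has finite support, and the identity $\int d\omega(j)/(z+j)=P'/P$ shows that it is a sum of $\mu$ Dirac measures. It follows that, for any given $N$, some $W_m$ has the form $W'+p^N\xi$ in $K^0(\CP^{f-1})$, where $W'$ is a sum of line bundles and $\xi$ has rank zero.

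Use Lemma~\ref{lem:ring} with $c=f$, and work in $A^\star(\CP^{f-1}\times BT)[a_H^{-1}]$. Write $\xi=\sum m_jL^j$. Up to a unit of $R$, the element $\Phi_\xi^{p^e}$ is $\prod_jX_{L^jH}^{m_j}$. This product reduces to $\prod_j(1+jx/y)^{m_jp^e}$, which is $1$ because $p^e\geq f$. So its $p^f$-th power is $1$. Taking $N=e+f$, we see that $\Phi_{W'+p^N\xi}$ is regular. Thus $\theta(W_m,f-1)$ has filtration at least $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(1) By \eqref{eq:m} and Theorem~\ref{thm:even}, there is an absolute $p_0\geq3$ such that
\[
m(c)\geq\frac{c}{4p}\geq\beta(2c-2)\qquad\text{for $p\geq p_0$ and $c\geq p^2-p$.}
\]
For $c<p^2-p$ we have $\beta^*(2c-2)=0$. Since $m(c)<c$, Lemma~\ref{lem:step} shows by induction on $M$ that every pair $(M,M)$ is good. So $\beta^*(2c-2)$ is available in every corank $c$, and Proposition~\ref{prop:filtration} applies.

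(2) We have $2p-2<p^2-1$ for every prime. So we can choose $0<\eta<1/(2p-2)$ and $0<\alpha\leq1/9$ such that
\[
\rho:=\eta^{1+\alpha}>\frac1{p^2-1}.
\]
By Theorem~\ref{thm:even} there is an integer $f_0$ with $\beta(2g)\leq\max(f_0,\rho g-1)$ for all $g\geq0$. By Lemma~\ref{lem:start} there is an $m_0$ such that $(m_0,f_0)$ is good. Choose $m_1$ so that $m(c)\geq\max(\eta c,m_0+f_0)$ for all $c\geq m_1/10$. Finally, choose $\gamma>0$ with $\gamma m_1^{1+\alpha}<1$, and put
\[
G(m)=\min\big(\tfrac9{10}m,\ \gamma m^{1+\alpha}\big).
\]
This function is increasing, has slope at most $1$, and satisfies $G(\eta m)\geq\rho G(m)$.

We show by induction on $M$ that $(M,F)$ is good whenever $F\leq G(M)$. If $M\leq m_1$ then $F=0$. Otherwise let $0\leq\mu<F-1$, and put $c=M-\mu\geq M/10$. The integer $f_0$ is available in corank $c$, by the choice of $m_1$. So is $\lfloor G(m(c))\rfloor$, by induction, because $G(m(c))-i\leq G(m(c)-i)$. Moreover $F-\mu\leq G(M)-\mu\leq G(c)$, and so
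\[
\lfloor G(m(c))\rfloor\geq\rho G(c)-1\geq\rho(F-\mu)-1 .
\]
The larger of our two available integers is therefore at least $\beta(2(F-\mu))$, and Lemma~\ref{lem:step} completes the induction.

Thus $\lfloor G(m(c))\rfloor$ is available in every large corank $c$. Since $G(m)=\frac9{10}m$ for large $m$, the result follows from Proposition~\ref{prop:filtration}.
\end{proof}

\section{Vector bundles over complex projective space}\label{sec:proofs}

At the prime $2$ the spectrum $Y(V,n)$ may fail to be admissible, because of its bottom cell. To deal with this we use two results about $v_1$-periodic homotopy.
\begin{itemize}
\item For $d\geq25$, the elements of $\pi_d(\Sph/2)$ of filtration at least $d/5+5$ map isomorphically to $\pi_dL_{K(1)}(\Sph/2)$. This is part of Chang's banded vanishing line \cite{Chang}, which refines \cite[Proposition 15.8]{BHS}.
\item For large $d$, every element of $\pi_dL_{K(1)}\Sph$ comes from an element of $\pi_d\Sph$ of filtration at least $d/2-O(\log d)$ \cite{DM}.
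\end{itemize}
Recall also that, for $t>0$ even, $\pi_tL_{K(1)}\Sph$ is $\Z/2$ if $t\equiv0,2\pmod8$ and is zero otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $\theta=\theta(V,n)\in\pi_tY$, where $t=2c-2$. Its Hurewicz image is zero, so it has finite order, and we may examine it one prime at a time. For $p\geq p_0$ it vanishes by Proposition~\ref{prop:lower}(1) and Corollary~\ref{cor:upgrade}. This proves (1).

Only finitely many primes remain, so we may fix $p$ and assume that $c$ is large. By Proposition~\ref{prop:lower}(2) and \eqref{eq:m}, $\theta$ lifts to $\pi_t(Y\otimes\AF^f)$ with
\[
f=\frac{9t}{40(p-1)}-o(t).
\]
Since $9/40>1/(2p+2)$, we have $f\geq\beta(t)+\ell(t)$. So $\theta$ vanishes if $Y$ is $t$-admissible. By Lemma~\ref{lem:basic}(3), we are left with the case in which $p=2$, $r$ is even and $n+c_1$ is odd. Here the quotient $Y/\Sph$ by the bottom cell is $t$-admissible.

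\textbf{Reduction to the bottom cell.} By Theorem~\ref{thm:even} for $Y/\Sph$, the class $\theta$ comes from an element of $\pi_t\AF^{f-\ell(t)}$. Let $\alpha\in\pi_t\Sph$ be its image. The cofibre $C_\eta$ of the Hopf map is admissible, and $2\colon\Sph\to\Sph$ factors through it. So by Theorem~\ref{thm:even} again, twice our element vanishes in $\pi_t\AF^{f-2\ell(t)}$. Hence $\alpha$ lifts to a class $\widetilde\alpha\in\pi_{t+1}(\Sph/2)$ of filtration at least $9t/40-o(t)$, which exceeds $(t+1)/5+5$.

Suppose that $\alpha$ is $K(1)$-locally zero. Then the localisation of $\widetilde\alpha$ comes from $\pi_{t+1}L_{K(1)}\Sph$. By the two results quoted above, $\widetilde\alpha$ itself comes from $\pi_{t+1}\Sph$. So $\alpha=0$, and $\theta=0$.

This applies whenever $t\equiv4,6\pmod8$. Given our parity assumptions, the cases $t\equiv0,2\pmod8$ are exactly the exceptional ones. So (2) is proved.

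\textbf{The exceptional cases.} For (3), it remains to show that the bottom cell induces an injection
\[
\Z/2\cong\pi_tL_{K(1)}\Sph\longrightarrow\pi_tL_{K(1)}Y.
\]
By Atiyah duality, $Y$ is the Thom spectrum of a virtual complex bundle of rank zero over $\CP^n\times\CP^{c-1}$, with
\[
w_2=(c_1+n+1)x+(n+c)y=0 .
\]
So $Y$ has a $KO$-Thom class, and $KO_*\Sph\to KO_*Y$ is split injective. If $t\equiv2\pmod8$, our generator is detected in $KO_t\Sph$ and we are done.

If $t\equiv0\pmod8$, use the description of $L_{K(1)}Y$ as the fibre of $\psi^3-1$ on $KO\otimes Y$. Our generator is the boundary of the generator of $KO_{t+1}\Sph$. Here $n$ is odd and $c-1$ is even. So, apart from its $0$-cell, $\CP^n\times\CP^{c-1}$ is built stably from even suspensions of $C_\eta$ and one cell of dimension $2n\equiv2\pmod4$. As $KO\otimes C_\eta\simeq KU$, none of these contributes to $KO_{t+1}$. By the Thom isomorphism, $KO_{t+1}Y=KO_{t+1}\Sph=\Z/2$. The map $\psi^3-1$ is zero on this group, so the boundary of its generator is non-zero in $\pi_tL_{K(1)}Y$.
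\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Theorem~\ref{thm:C} for $V=h+r$ with Lemma~\ref{lem:criterion}. In the exceptional case $r+1$ is odd, so after increasing $c_0$ by one, part (1) provides a representative of rank $r+1$.
\end{proof}

\begin{thebibliography}{CHO24}

\bibitem[Ada66]{Adams} J.~F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. 62 (1966).

\bibitem[BT26]{BT} G.~Boyde and N.~Taggart, \emph{Realification of stably trivial vector bundles}, arXiv:2606.26837.

\bibitem[BHS23]{BHS} R.~Burklund, J.~Hahn and A.~Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023), arXiv:1910.14116.

\bibitem[Cha20]{Chang} K.~Chang, \emph{A $v_1$-banded vanishing line for the mod 2 Moore spectrum}, arXiv:2009.02834.

\bibitem[CHO24]{CHO} H.~Chatham, Y.~Hu and M.~Opie, \emph{Enumerating stably trivial vector bundles with higher real $K$-theory}, arXiv:2403.04733.

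\bibitem[Cra80]{Crabb} M.~C. Crabb, \emph{$\Z/2$-homotopy theory}, London Math. Soc. Lecture Note Series 44, 1980.

\bibitem[CK88]{CK} M.~C. Crabb and K.~Knapp, \emph{James numbers}, Math. Ann. 282 (1988).

\bibitem[DM89]{DM} D.~M. Davis and M.~Mahowald, \emph{The image of the stable $J$-homomorphism}, Topology 28 (1989).

\bibitem[Gon00]{Gon} J.~Gonz\'alez, \emph{A vanishing line in the $BP\langle1\rangle$-based Adams spectral sequence}, Topology 39 (2000).

\bibitem[Hu23]{Hu} Y.~Hu, \emph{Metastable complex vector bundles over complex projective spaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[HO26]{HO} Y.~Hu and M.~Opie, \emph{Enumerating corank 2 complex vector bundles on odd complex projective spaces}, arXiv:2608.23488.

\bibitem[IR83]{IR} L.~Illusie and M.~Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES 57 (1983).

\bibitem[Kre99]{Kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

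\bibitem[Liu63]{Liu} A.~Liulevicius, \emph{Zeroes of the cohomology of the Steenrod algebra}, Proc. Amer. Math. Soc. 14 (1963).

\bibitem[Mah81]{Mah} M.~Mahowald, \emph{$bo$-resolutions}, Pacific J. Math. 92 (1981).

\bibitem[Mat17]{Mathew} A.~Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem[Mil81]{Miller} H.~R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra 20 (1981).

\bibitem[Opi24]{Opie} M.~Opie, \emph{Enumerating complex rank $n$ vector bundles on $\CP^{n+1}$}, preprint, 2024.

\bibitem[Rav86]{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Sch66]{Sch} R.~L.~E. Schwarzenberger, Appendix One to F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

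\end{thebibliography}

\end{document}
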